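# Counting ideals in number fields: explicit bounds, and a saving of order $n^{-2/3}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the integral ideals of norm at most $x$ in any set of ideal classes of a number field of degree $n$. We first prove a fully explicit estimate with Landau's exponent, valid for all $x>0$. It improves all four inequalities in Fehnker's main theorem, and also Lee's explicit bound. We then improve the best known exponent for general number fields of every degree $n\ge10$. For large $n$ the exponent drops from $1-3/(n+6)$ to $1-(1+o(1))n^{-2/3}$.

## 1. Introduction

Let $K$ be a number field of degree $n=r_1+2r_2\ge2$. Write $\mathcal O$ for its ring of integers, $\mathfrak d$ for its different, and $\Delta$ for its absolute discriminant. Let $R_K$, $h_K$, $w_K$ be the regulator, class number and number of roots of unity, and let $\kappa$ be the residue of $\zeta_K$ at $1$.

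Let $\mathcal C$ be a nonempty set of ideal classes. Let $A(x)$ count the integral ideals of norm at most $x$ whose class lies in $\mathcal C$. Put
$$\rho=\frac{|\mathcal C|\kappa}{h_K},\qquad E(x)=A(x)-\rho x,\qquad \mathcal R=\frac{|\mathcal C|R_K}{w_K},\qquad H=\rho\sqrt\Delta=2^{r_1}(2\pi)^{r_2}\mathcal R .$$
Write $\log_+y=\max(0,\log y)$ and $\operatorname{Log}y=\max(1,\log y)$.

### Previous results

*Explicit bounds.* Suppose $\mathcal C$ is one class or the whole class group. Debaene [De] bounded $|E(x)|/x^{1-1/n}$ in terms of $n$ and $|\mathcal C|R_K$, with a constant $n^{10n^2}$. Gun, Ramaré and Sivaraman [GRS] extended this to ray classes. Fehnker [Fe] proved that, for $x\ge(10n^2\sqrt\Delta)^n$, the same ratio is at most each of
$$E_1(n)\,\frac{R_K}{w_K}\,|\mathcal C|^{1/n}(\operatorname{Log}|\mathcal C|)^{(n-1)^2/n},\tag{F1}$$
$$E_2(n)\,\frac{(|\mathcal C|R_K)^{1/n}}{w_K}\Big(\operatorname{Log}\big((15n2^{(r_1+r_2-1)/2})^n|\mathcal C|R_K\big)\Big)^{(n-1)^2/n},\tag{F2}$$
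with an extra factor $6n$ in (F1) for the whole class group. Here
$$E_1(n)=\tfrac{45e}2n^{7/2}2^{4.1n},\qquad E_2(n)=2025e^2n^{11/2}2^{4n}(n-1)^{(n-1)/2}.$$

For the whole class group, Lee [Le] refined Sunley's explicit form of Landau's theorem to
$$|E(x)|\le\Lambda(n)\,\Delta^{1/(n+1)}(\log\Delta)^{n-1}x^{1-2/(n+1)}.$$
Here $\Lambda(2)\approx2.5\cdot10^{10}$, $\Lambda(10)\approx9.7\cdot10^{26}$, and $\Lambda(n)$ grows superexponentially. Lowry-Duda, Taniguchi and Thorne [LTT] gave a uniform version of Landau's method, with unspecified dependence on $n$.

*Exponents.* For a fixed general field, the best known bounds $E(x)\ll x^{1-\theta+\varepsilon}$ for the whole class group have

- $\theta=4/(2n+1)$ for $5\le n\le10$ (Bordellès [Bo]);
- $\theta=3/(n+6)$ for $n\ge11$ (Lao [La], using Heath-Brown [HB1]).

See [Pe] for a recent survey.

### New results

Define
$$M=11n\Big(e+\frac{e\log_+H}{n-1}\Big)^{n-1},\qquad x_1=\frac{M\Delta}{H}.$$

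**Theorem 1.** *For all $x>0$ we have $A(x)\le Mx$ and*
$$|E(x)|\le\begin{cases}12n\sqrt{HMx}&\text{if }x\le x_1,\\[2pt] 50n^2\,\rho x\,(x_1/x)^{2/(n+1)}&\text{if }x\ge x_1.\end{cases}$$

**Corollary 2.** *For all $x>0$ and $0\le\theta\le\min(\frac12,\frac2{n+1})$,*
$$|E(x)|\le50n^2H^\theta(Mx)^{1-\theta},\tag{a}$$
$$|E(x)|\le1400n^3\,\mathcal R^{1/n}\Big(8+\frac{3\log_+\mathcal R}{n-1}\Big)^{(n-1)^2/n}x^{1-1/n},\tag{b}$$
$$|E(x)|\le550n^3\Big(\frac{2e}{n-1}\Big)^{n-1}\Delta^{1/(n+1)}(\log\Delta)^{n-1}x^{1-2/(n+1)}.\tag{c}$$
*In particular, Fehnker's bounds hold for all $x>0$, with $E_1(n)$ and $E_2(n)$ replaced by the smaller numbers $372n^38^n$ and $2800n^53^n$.*

For $n\ge3$, part (a) has Landau's exponent and, like the bounds of Debaene and Fehnker, does not involve the discriminant. The constant replacing Lee's $\Lambda(n)$ in (c) is always below $2.4\cdot10^5$ and tends to $0$.

Fehnker's test case is $K=\mathbb Q(\zeta_{11})$ with $x\approx7.29\cdot10^{76}$, where the main term is about $1.7\cdot10^{76}$. His error bound there is $7.6\cdot10^{86}$, and Lee's is $5.39\cdot10^{102}$. Theorem 1 gives less than $4\cdot10^{68}$.

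**Theorem 3.** *We have $E(x)\ll_{K,\theta,\varepsilon}x^{1-\theta+\varepsilon}$ for $x\ge1$ in each of the following cases:*

1. $\displaystyle\theta=\min\Big(\frac1{k(k-1)},\frac k{n+k(k-1)}\Big)$, *for any integer $k\ge3$;*
2. $\displaystyle\theta=\frac{6n+3}{2(n^2+6n+3)}$, *if $n\ge7$.*

*In particular, every number field satisfies*
$$E(x)\ll_K x^{1-(n^{1/3}+3/2)^{-2}}.$$

The exponent in case 2 exceeds both $4/(2n+1)$ and $3/(n+6)$ for every $n\ge10$. Case 1 raises the order of the saving from $n^{-1}$ to $n^{-2/3}$. This is the order known for $\zeta(s)^n$ in the Piltz divisor problem, but we use no factorisation of $\zeta_K$.

| $n$ | 10 | 50 | 100 | 1000 |
|---|---|---|---|---|
| previous $\theta$ | $4/21$ | $3/56$ | $3/106$ | $3/1006$ |
| Theorem 3 | $63/326$ | $2/31$ | $1/24$ | $1/109$ |

The constants in Theorem 3 are not explicit, and we claim no new exponent for $n\le9$. Our comparisons concern general fields; sharper results exist for special families, such as abelian or imaginary quadratic fields (see [Pe]).

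## 2. The theta function and the range $x\le x_1$

Let $Z(s)=\sum a_mm^{-s}$ be the zeta function of the classes in $\mathcal C$. A star denotes the corresponding object for $\mathcal C^*=\{[\mathfrak d]C^{-1}:C\in\mathcal C\}$, which has the same $\rho$, $H$ and $M$. Put
$$\gamma(s)=\big(\pi^{-s/2}\Gamma(s/2)\big)^{r_1}\big((2\pi)^{1-s}\Gamma(s)\big)^{r_2}.$$
Then $\gamma(1)=1$, $\gamma(2)\le(2\pi)^{-n/2}$ and $\gamma(1/2)\le3^n$.

We recall Hecke's theory [Ne, VII.5]. The function $(s-1)Z(s)$ is entire of finite order, $Z$ has residue $\rho$ at $1$, and
$$Z(s)=\Delta^{1/2-s}G(s)Z^*(1-s),\qquad G(s)=\gamma(1-s)/\gamma(s).\tag{1}$$

Let $V=K\otimes\mathbb R=\prod_{v\mid\infty}K_v$ and $n_v=[K_v:\mathbb R]$. For $\xi\in V$ put $N\xi=\prod|\xi_v|^{n_v}$ and $|\xi|^2=\sum n_v|\xi_v|^2$. Let $Y$ be the group of $\xi$ with positive real coordinates and $N\xi=1$, and set
$$W(u)=\int_Y\exp(-\pi u^{2/n}|\xi|^2)\,d\xi,\qquad F(y)=H+\sum_ma_mW(m/y).$$
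The Haar measure is normalised so that $\int_0^\infty W(u)u^{s-1}du=\gamma(s)$. Thus $W$ is a decreasing probability density on $(0,\infty)$. Hecke's integral representation and transformation formula read
$$F(y)=\int\Theta_\Lambda(y^{1/n})\,d\mu(\Lambda),\qquad F(y)=\frac y{\sqrt\Delta}F^*(\Delta/y).\tag{2}$$
Here $\Theta_\Lambda(L)=\sum_{a\in\Lambda}e^{-\pi|a|^2/L^2}$. The measure $\mu$ is positive, has mass $H$, and lives on the lattices $(N\mathfrak c)^{-1/n}\xi\mathfrak c$ with $[\mathfrak c]^{-1}\in\mathcal C$ and $\xi\in Y$ modulo units. Since $F^*$ is increasing, (2) shows that $F(y)/y$ is decreasing.

**Lemma 4.** *Let $Q=2^{n/2}$. For all $x,y>0$:*

1. $A(x)\le8nF(Qx)/Q\le8nF(x)$;
2. $A(x)\le Mx$;
3. $F(y)^2\le F(y/Q)F(Qy)$.

*Proof.* 1. By Markov's inequality, the mass of $W(u)\,du$ on $u>1/Q$ is at most $Q\gamma(2)\le1/\pi$. Its mass on $u<e^{-4n}$ is at most $e^{-2n}\gamma(1/2)<1/6$. The remaining interval has mass at least $1/2$ and logarithmic length at most $4n$. So some $u_0\le1/Q$ has $u_0W(u_0)\ge1/(8n)$. The claim follows from
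$$A(x)W(u_0)\le F(x/u_0)\le\frac{F(Qx)}{Qu_0}.$$

2. Put $H_1=\max(1,H)$, $z=(1+\frac{\log H_1}{n-1})^{-1}$ and $B=(e/z)^{n-1}$, so that $M=11nB$. Since $\zeta(1+z)\le(1+z)/z$, we have
$$H_1^z\zeta(1+z)^{n-1}\le\big(e^{1-z}(1+z)/z\big)^{n-1}\le B.$$
As $a_m$ is at most the divisor function $d_n(m)$,
$$A(x)\le x\sum_{m\le x}\frac{d_{n-1}(m)}m\le x^{1+z}\zeta(1+z)^{n-1}\le Bx(x/H_1)^z.$$
This settles $x\le H_1$. By partial summation it also gives
$$F(H_1)\le H+BH_1(1+z)\gamma(1+z)\le(1+B)H_1,$$
because $\gamma(1+z)\le\gamma(2)^z\le e^{-z}$ by Hölder's inequality. For $x\ge H_1$, part 1 and $B\ge e$ now give $A(x)/x\le8nF(H_1)/H_1\le11nB$.

3. We use the classical rotation identity for theta series, as in [RS]. The map $(a,b)\mapsto(a+b,a-b)$ is a bijection from $\Lambda^2$ onto the pairs congruent modulo $2\Lambda$. Hence
$$\Theta_\Lambda(L)^2=\sum_{c\in\Lambda/2\Lambda}\vartheta_c^2,\qquad\vartheta_c=\sum_{a\in c}e^{-\pi|a|^2/(2L^2)}.$$
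Poisson summation gives $\vartheta_c\le\vartheta_0=\Theta_\Lambda(L/\sqrt2)$, and $\sum_c\vartheta_c=\Theta_\Lambda(\sqrt2L)$. So $\Theta_\Lambda(L)^2\le\Theta_\Lambda(L/\sqrt2)\Theta_\Lambda(\sqrt2L)$. Now apply Cauchy–Schwarz in (2). ∎

Part 2 gives $\rho\le M$ and $|E(x)|\le Mx$. Applying it to $\mathcal C$ and $\mathcal C^*$ and using (2), we also get
$$F(y)\le H+My,\qquad F(y)\le\rho y+M\sqrt\Delta.\tag{3}$$
Note that $\rho x_1=M\sqrt\Delta=\sqrt{HMx_1}$.

**Proof of Theorem 1 for $x\le x_1$.** In this range $\rho x\le\sqrt{HMx}$, so it suffices to bound $A(x)$. Put $x_0=H/M$. If $x\le x_0$, then $A(x)\le Mx\le\sqrt{HMx}$.

Suppose $x_0\le x\le x_1$, and let $f(y)=F(y)/\sqrt{HMy}$. By (3), $f\le Q^{1/2}+Q^{-1/2}$ on both $[x_0,Qx_0]$ and $[x_1,Qx_1]$. The sequence $Q^jx$ meets the first interval at some $j\le0$ and the second at some $j\ge1$. By Lemma 4(3), $f(Q^jx)$ is log-convex in $j$, so $f(Qx)\le Q^{1/2}+Q^{-1/2}$. Lemma 4(1) gives
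$$A(x)\le8n(1+1/Q)\sqrt{HMx}\le12n\sqrt{HMx}.\qquad∎$$

## 3. The range $x\ge x_1$

We follow Landau's method of smoothing and positivity (compare [LTT]), with a gamma distribution in place of finite differences.

**Lemma 5.** *Let $U\ge1$ and $T=10U$, and let $\Phi$ be either of $\Phi_\pm(s)=(1\mp s/T)^{-n}$. For $|\sigma|=1/(4n)$ and $y>0$ put*
$$I(y)=\frac1{2\pi i}\int_{(\sigma)}G(s)\Phi(s)y^s\,\frac{ds}s.$$
*Then $I(y)$ does not depend on the sign of $\sigma$, and*
$$|I(y)|\le21\sqrt n\,U^{(n-1)/2}\min(y/U^n,\,U^n/y)^{1/(4n)}.$$

*Proof.* We have $G=G_0^{r_1+r_2}G_1^{r_2}$, where
$$G_j(s)=2(2\pi)^{s-1}\Gamma(1-s)\sin\tfrac{\pi(s+j)}2.$$
On $\Re s=\frac12$ we have $|G_j|=1$, and on $\Re s=-\frac12$ we have $|G_j(s)|=|1+s|/2\pi$. Rademacher's Phragmén–Lindelöf theorem [Ra, Theorem 2] gives $|G_j(s)|\le(|1+s|/2\pi)^{1/2-\Re s}$ between these lines. So the integral converges absolutely. It is independent of the sign of $\sigma$ because $G(0)=0$.

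Write $s=\sigma+it$ and $p=n/2-n\sigma$. By conjugate symmetry, $|I(y)|$ is at most $1/\pi$ times the modulus of the integral over $t\ge0$. We have $|G(s)|\le1$ for $t\le3$, $|G(s)|\le(t/5)^p$ for $t\ge3$, and
$$|\Phi(s)|\le(1-|\sigma|/T)^{-n}(1+t^2/T^2)^{-n/2}\le1.03\,(1+t^2/T^2)^{-n/2}.$$
So the range $t\le3$ contributes at most $\frac{1.03}\pi\log(25n)\,y^\sigma\le\sqrt n\,y^\sigma$.

Let $t\ge3$ and $a=1-\sigma\le9/8$. The partial fraction series for $\Gamma'/\Gamma$ gives
$$\Big|\frac d{dt}\log|G_j(s)|\Big|\le\Big|\frac\pi2-\sum_{l\ge0}\frac t{(l+a)^2+t^2}\Big|+\frac\pi{e^{\pi t}-1}\le\frac{1.13}t,$$
$$-\frac{d^2}{dt^2}\arg G_j(s)\ge\sum_{l\ge0}\frac{2t(l+a)}{((l+a)^2+t^2)^2}-\frac{\pi^2}{4\sinh^2(\pi t/2)}\ge\frac{0.64}t.$$
Indeed, the first sum exceeds $\frac\pi2-\arctan\frac at$ by an amount between $0$ and $1/t$. The second summand is unimodal, so that sum is at least its integral minus its maximum, hence at least $t/(a^2+t^2)-0.65/t^2$.

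The second derivative test [Ti, Lemma 4.4] states that $|\int e^{i\varphi}|\le8/\sqrt\lambda$ on an interval where $|\varphi''|\ge\lambda$. So the integral of $y^{it}e^{i\arg G(s)}$ over $[3,t]$ has modulus at most $10\sqrt{t/n}$. The amplitude $b(t)=|G(s)|\Phi(s)/s$ satisfies $|b'/b|\le(1.13n+n+1)/t\le2.63n/t$. Integrating by parts, the range $t\ge3$ contributes at most
$$\frac{26.3\cdot1.03}\pi\sqrt n\,y^\sigma\int_0^\infty(t/5)^pt^{-3/2}(1+t^2/T^2)^{-n/2}\,dt.$$
Substitute $t=Tu$ and use $(2u/(1+u^2))^{n/2}\le2u/(1+u^2)$. The last integral is at most
$$\frac{U^{p-1/2}}{\sqrt{10}}\int_0^\infty\frac{2(2u)^{-n\sigma}u^{-1/2}}{1+u^2}\,du=\frac{U^{p-1/2}}{\sqrt{10}}\cdot\frac{2^{-n\sigma}\pi}{\cos(\frac\pi4+\frac{\pi n\sigma}2)}\le\frac{7U^{p-1/2}}{\sqrt{10}}.$$
Hence $|I(y)|\le\sqrt n\,y^\sigma(1+20U^{p-1/2})\le21\sqrt n\,U^{(n-1)/2}(y/U^n)^\sigma$. Choose the better sign of $\sigma$. ∎

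**Proof of Theorem 1 for $x\ge x_1$.** Put $X=x/x_1$, $\theta=2/(n+1)$ and $U=X^\theta/6$.

If $U\le n/2$, then Lemma 4(1) and (3) give $A(x)\le16n\rho x$. Thus $|E(x)|\le16n\rho x\le48n^2\rho xX^{-\theta}$.

Otherwise $T=10U\ge5n$. Let $\xi\ge0$ be a gamma random variable of shape $n$ and rate $T$, so that $\mathbb E\,e^{\pm s\xi}=\Phi_\pm(s)$. Put
$$A_\pm(x)=\mathbb E\,A(xe^{\pm\xi})=\frac1{2\pi i}\int_{(2)}Z(s)\Phi_\pm(s)x^s\,\frac{ds}s.$$
Then $A_-\le A\le A_+$. Move the contour to $\Re s=-1/(4n)$. This is allowed because $Z(s)\ll_K|t|^{n/2+1/4}$ in the strip for $|t|\ge1$. By (1),
$$A_\pm(x)=\rho x\,\Phi_\pm(1)+Z(0)+\sqrt\Delta\sum_m\frac{a_m^*}mI(mx/\Delta).$$

Here $|\Phi_\pm(1)-1|\le5n/(4T)$. Also $Z(0)=0$ unless $K$ is imaginary quadratic, when $Z(0)=-H/2\pi$. In either case $|Z(0)|\le M\sqrt\Delta$.

For any $u_0>0$, the function $u^{-1}\min(u/u_0,u_0/u)^{1/(4n)}$ is decreasing with integral $8n$. Lemma 5 and $A^*(u)\le Mu$ therefore bound the sum over $m$ by $168n^{3/2}MU^{(n-1)/2}$. Since $M\sqrt\Delta=\rho x/X$,
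$$\frac{|E(x)|}{\rho x}\le\frac n{8U}+\frac{169n^{3/2}U^{(n-1)/2}}X\le\Big(\frac{3n}4+\frac{169n^{3/2}}{\sqrt6}\Big)X^{-\theta}\le50n^2X^{-\theta}.\qquad∎$$

## 4. Proof of Corollary 2

(a) For $x\le x_1$, interpolate between $|E|\le Mx$ and $|E|\le12n\sqrt{HMx}$. For $x\ge x_1$, use $\rho x(x_1/x)^\theta=\rho^{1-2\theta}(HM)^\theta x^{1-\theta}$ and $\rho\le M$.

(b) Put $\mathcal L=8+3\log_+\mathcal R/(n-1)$. From $H\le(2\pi)^{n/2}\mathcal R$ we get $M\le11n\mathcal L^{n-1}$. Take $\theta=1/n$ in (a), and note that $550\sqrt{2\pi}<1400$.

(c) We have $|E(x)|\le50n^2M\Delta^{1/(n+1)}x^{1-2/(n+1)}$. For $x\ge x_1$ this follows from $\rho\le M$. For $x\le x_1$ it follows by interpolating between $|E|\le Mx$ and $|E|\le12nM\sqrt\Delta$.

Louboutin [Lo] proved that $\kappa\le(e\log\Delta/(2n-2))^{n-1}$. This is at most $\sqrt\Delta$, so $H\le\Delta$. Minkowski's bound gives $\log\Delta\ge n-1$. Hence $M\le11n(2e\log\Delta/(n-1))^{n-1}$, which proves (c).

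For the comparison with Fehnker, we use Friedman's bound $\varrho:=R_K/w_K\ge0.09$ [Fr, Theorem B]. It gives
$$\mathcal L^{n-1}\le(8\operatorname{Log}|\mathcal C|)^{n-1}e^{3(1+\log_+\varrho)/8}\le17\varrho\,(8\operatorname{Log}|\mathcal C|)^{n-1}.$$
So (b) implies (F1) with constant $1400n^3(17\cdot8^{n-1})^{1-1/n}\le372n^38^n<E_1(n)$.

The logarithm in (F2) is at least $\log(1800\mathcal R)\ge5+\log_+\mathcal R\ge\mathcal L/3$. Also $w_K\le2\varphi(w_K)^2\le2n^2$. So (b) implies (F2) with constant $2800n^53^n<E_2(n)$. ∎

## 5. A $k$-th derivative estimate over $\mathcal O$

From now on $K$ is fixed. Implied constants may depend on all fixed data, and $\varepsilon$ may change from line to line. Write $e(z)=e^{2\pi iz}$. For $y\in V$ put $\|y\|=\max|y_v|$ and $\operatorname{Tr}y=\sum n_v\Re y_v$. A *box with sides $X_v$* is a product of convex subsets of the $K_v$ with diameters at most $X_v$.

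**Lemma 6.** *Fix a fractional ideal $\mathfrak b$, and let $P\ge1$.*

1. *A box with sides $X_v>0$ contains $\ll1+\prod X_v^{n_v}$ points of $\mathfrak b$.*
2. *There are $\ll XP^\varepsilon$ nonzero $d\in\mathfrak b$ with $\|d\|\le P$ and $Nd\le X$. Hence $\sum_{0<\|d\|\le P}1/Nd\ll P^\varepsilon$.*
3. *A nonzero element has $\ll P^\varepsilon$ factorisations $h\beta$ with $h\in\mathcal O$, $\beta\in\mathfrak b$ and $\|h\|,\|\beta\|\le P$.*

*Proof.* By Dirichlet's unit theorem, multiplication by a suitable unit makes all sides of a box comparable. This proves 1. The same theorem shows that a nonzero ideal contained in $\mathfrak b$ or $\mathcal O$ has $O((\log2P)^{n-1})$ generators of size at most $P$. Now 2 follows from the linear bound for the number of ideals, and 3 from the divisor bound for ideals. ∎

Fix a fractional ideal $\mathfrak c\supseteq\mathcal O$ and $g\in C_c^\infty(V^\times)$. For $L\ge1$ put
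$$S(t)=\sum_{\alpha\in\mathfrak c}g(\alpha/L)\,(N\alpha)^{it}.$$

We use Wooley's form of Vinogradov's mean value theorem for number fields [Wo, §15, Corollary 15.3]. For $s=k(k-1)/2$ and $P\ge1$, the system
$$\sum_{i=1}^s\big(h_i^j-h_{s+i}^j\big)=0\qquad(1\le j\le k-1)\tag{4}$$
has $\ll P^{ns+\varepsilon}$ solutions with $h_i\in\mathcal O$ and $\|h_i\|\le P$.

**Proposition 7.** *If $k\ge3$ and $1\le T=|t|\le L^k$, then*
$$S(t)\ll L^{n+\varepsilon}\big(TL^{-k}+L^{-1}+T^{-2/k}\big)^{n/(k(k-1))}.$$

Over $\mathbb Q$ this is Heath-Brown's estimate [HB2], and we adapt his argument. The new feature is the factor $n$ in the exponent: the one-dimensional saving is obtained in all $n$ directions at once.

*Proof.* Let $c>0$ be a sufficiently small constant. Put
$$P=LT^{-1/k}\in[1,L],\qquad B=c\min(L,P^k)\gg P,\qquad\mathcal H=\{h\in\mathcal O:\|h\|\le cP\}.$$
Then $|\mathcal H|\asymp P^n$, and shifting $\alpha$ by elements of $\mathcal H$ gives
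$$S(t)\ll P^{-n}\sum_\alpha|S_\alpha|,\qquad S_\alpha=\sum_{h\in\mathcal H}g\Big(\frac{\alpha+h}L\Big)N(1+h/\alpha)^{it}.$$
Only $\alpha$ with $|\alpha_v|\asymp L$ for all $v$ occur. For these,
$$N(1+h/\alpha)^{it}=e\Big(\operatorname{Tr}\sum_{j\ge1}q_j(\alpha)h^j\Big),\qquad q_j(z)=\frac{(-1)^{j-1}t}{2\pi jz^j}.$$

*Step 1: reduction to Weyl sums.* Give $\mathbb T=(V/\mathfrak d^{-1})^{k-1}$ its Haar probability measure. For $\omega\in\mathbb T$ define
$$f(\omega)=\sum_{h\in\mathcal H}e\Big(\operatorname{Tr}\sum_{j<k}\omega_jh^j\Big),\qquad f^\sharp(\omega)=\int_V\frac{|f(\omega_1+\xi/P,\omega_2,\dots,\omega_{k-1})|}{(1+\|\xi\|)^{n+1}}\,d\xi.$$
Minkowski's inequality, orthogonality and the bound for (4) give $\|f^\sharp\|_{2s}\ll\|f\|_{2s}\ll P^{n/2+\varepsilon}$.

Let $\Omega_\alpha\subset\mathbb T$ consist of the points $\omega_j=q_j(\alpha)+\eta_j$ with $\|\eta_j\|\le cP^{-j}$. Its measure $\mu$ is independent of $\alpha$, and $\mu\asymp P^{-ns}$. For $\omega\in\Omega_\alpha$ we have
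$$S_\alpha=\sum_{h\in\mathcal H}u(h/P)\,e\Big(\operatorname{Tr}\sum_{j<k}\omega_jh^j\Big),$$
where
$$u(y)=\chi(y)\,g\Big(\frac{\alpha+Py}L\Big)\,e\Big(\operatorname{Tr}\sum_{j\ge k}q_j(\alpha)P^jy^j-\operatorname{Tr}\sum_{j<k}\eta_jP^jy^j\Big).$$
Here $\chi$ is a fixed smooth function, equal to $1$ on $\|y\|\le c$ and supported in $\|y\|\le2c$.

For $j\ge k$ we have $|q_j(\alpha_v)|P^j\le(L/|\alpha_v|)^j$. So each derivative of $u$ is bounded uniformly, and $\hat u(\xi)\ll(1+\|\xi\|)^{-n-1}$. Fourier inversion gives
$$S_\alpha\ll f^\sharp(\omega)\qquad(\omega\in\Omega_\alpha).$$

*Step 2: Hölder's inequality.* Cover the relevant $\alpha$ by $O((L/B)^n)$ boxes $D=\prod D_v$ with sides $B$. Fix one box and let $\nu=\sum_{\alpha\in D}1_{\Omega_\alpha}$. Let $\mathcal N$ count the pairs $\alpha,\beta\in D\cap\mathfrak c$ with $\Omega_\alpha\cap\Omega_\beta\ne\emptyset$. Then $\int\nu\ll\mu B^n$ and $\int\nu^2\le\mu\mathcal N$. Since $\mu^{-1/(2s)}\asymp P^{n/2}$,
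$$P^{-n}\sum_{\alpha\in D}|S_\alpha|\ll\frac1{P^n\mu}\int\nu f^\sharp\le\frac{\|f^\sharp\|_{2s}}{P^n\mu}\Big(\int\nu\Big)^{1-\frac1s}\Big(\int\nu^2\Big)^{\frac1{2s}}\ll P^\varepsilon B^n\Big(\frac{\mathcal N}{B^{2n}}\Big)^{\frac1{2s}}.\tag{5}$$

*Step 3: we show that $\mathcal N\ll B^n+P^{2n+\varepsilon}$.* For a counted pair and each $j<k$, the difference $q_j(\beta)-q_j(\alpha)$ lies within $2cP^{-j}$ of $\mathfrak d^{-1}$. Put $d=\beta-\alpha$.

Both $q_{k-1}'(z)$ and $q_{k-2}''(z)$ are nonzero constant multiples of $tz^{-k}$. On the $B$-neighbourhood of $D_v$, this function has size $\asymp P^{-k}$ and is constant up to a factor $1+O(c)$. Hence
$$\|q_{k-1}(\beta)-q_{k-1}(\alpha)\|\asymp P^{-k}\|d\|\le c,$$
with implied constants independent of $c$. For small $c$, the nearby point of $\mathfrak d^{-1}$ must therefore be $0$, and so $\|d\|\ll P$.

There are $O(B^n)$ pairs with $d=0$. Fix $d\ne0$, so that every $d_v\ne0$, and let $\phi(\alpha)=q_{k-2}(\alpha+d)-q_{k-2}(\alpha)$. Writing a second difference as a double integral of $q_{k-2}''$ gives
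$$|\phi(\alpha)_v-\phi(\alpha')_v|\asymp P^{-k}|d_v|\,|\alpha_v-\alpha_v'|\qquad(\alpha,\alpha'\in D).$$
So the points of $\mathfrak d^{-1}$ within $2cP^{2-k}$ of $\phi(D)$ lie in a box with sides $O(X_v)$. Each such point confines $\alpha$ to a box with sides $O(Y_v)$. Here
$$X_v=P^{-k}|d_v|B+P^{2-k},\qquad Y_v=\min(B,P^2/|d_v|).$$
Since $k\ge3$ and $|d_v|\ll P\ll B$, each of $1$, $X_v$ and $X_vY_v$ is $O(B/P)$. By Lemma 6(1), the number of $\alpha$ for this $d$ is
$$\ll\Big(1+\prod X_v^{n_v}\Big)\Big(1+\prod Y_v^{n_v}\Big)\ll(B/P)^n+P^{2n}/Nd.$$
Summing over $0<\|d\|\ll P$ with Lemma 6(2) proves the claim.

Finally, summing (5) over the boxes gives
$$S(t)\ll L^{n+\varepsilon}\big(B^{-1}+(P/B)^2\big)^{n/(2s)}.$$
We have $B^{-1}\ll L^{-1}+P^{-k}$ and $(P/B)^2\ll T^{-2/k}+P^{-k}$, where $P^{-k}=TL^{-k}$. This proves the proposition. ∎

## 6. A mean square estimate

Heath-Brown's multidimensional van der Corput method [HB1] corresponds to the bound $|S(t)|^2\ll L^{n+\varepsilon}T^{n/3}$. We improve this on average over $t$.

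**Proposition 8.** *If $L^{3/2}\le T\le L^3$, then*
$$\frac1T\int_{T\le|t|\le2T}|S(t)|^2\,dt\ll L^{n+\varepsilon}\,T^{2n^2/(6n+3)}.$$

*Proof.* Put
$$\delta=T^{-2n/(6n+3)},\qquad\lambda=T\delta,\qquad P=T\delta^2.$$
As $\delta\ge T^{-1/3}$, we have $\delta L\ge1$, $P\delta\ge1$ and $\lambda^{1/2}\le\lambda\delta$. Fix a smooth $\phi\ge0$ supported in $\frac12\le|u|\le3$ and equal to $1$ on $1\le|u|\le2$.

Average $S(t)$ over the $\asymp(\delta L)^n$ shifts in $\mathcal O$ of size at most $c\delta L/2$, where $c$ is a small constant. Apply Cauchy–Schwarz in $\alpha$, integrate against $\phi(t/T)\,dt/T$, and then apply Poisson summation in $\alpha$. The mean square is
$$\ll\delta^{-n}L^n\Big(1+\sum_{\substack{h\in\mathcal O\\0<\|h\|\le c\delta L}}\ \sum_{\beta\in(\mathfrak c\mathfrak d)^{-1}}|J(h,\beta)|\Big),\tag{6}$$
where
$$J(h,\beta)=\iint\phi(u)\,g(y+h/L)\,\overline{g(y)}\,e^{i\Psi}\,dy\,du,\qquad\Psi=\operatorname{Tr}\Big(Tu\log\Big(1+\frac h{Ly}\Big)-2\pi L\beta y\Big).$$
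It suffices to show that the double sum is $O(L^\varepsilon)$. Put $\lambda_v=T|h_v|/L\le\lambda$ and $\Pi_h=\prod(1+\lambda_v)^{n_v}$.

*Size of a term.* In the variable $y_v$, the phase is a linear function plus $\lambda_v$ times
$$n_v\Re\big(\omega u\,a^{-1}\log(1+a/y_v)\big),\qquad a=h_v/L,\quad\omega=a/|a|.$$
For $|a|\le c$ these functions are uniformly smooth and close to $n_v\Re(\omega u/y_v)$. So their Hessians are uniformly nondegenerate. (At a complex place, the Hessian determinant of $\Re f$ is $-|f''|^2$ for holomorphic $f$.)

Localise $y$ to small boxes and separate the variables in the amplitude by Fourier inversion, which changes only the linear terms. The stationary phase bound [St, Ch. VIII] is uniform in those terms, and gives
$$J(h,\beta)\ll\Pi_h^{-1/2}.\tag{7}$$

*First count.* Repeated integration by parts in $y_v$ shows that the terms with $L|\beta_v|>L^\varepsilon(1+\lambda_v)$ for some $v$ contribute $O(1)$ in total. So do the terms with $\beta=0$, because $\max_v\lambda_v\gg T/L\ge L^{1/2}$. Discard these terms.

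Nonzero $\beta$ have $N\beta\gg1$, so by Lemma 6(1) each $h$ retains $\ll L^{\varepsilon-n}\Pi_h$ values of $\beta$. If $\Pi_h\le\eta\lambda^n$, then $Nh\le\eta(\delta L)^n$. By Lemma 6(2), the number of remaining pairs with $\Pi_h\le\eta\lambda^n$ is
$$\ll L^\varepsilon\eta^2P^n.\tag{8}$$

*Second count.* All derivatives of $\Psi(y,u)$ of order at least $2$ are $O(\lambda)$. Partition smoothly into cubes of side $\lambda^{-1/2}$, rescale, and integrate by parts. This shows that $J(h,\beta)$ is smaller than any fixed power of $1/L$ unless
$$|\nabla\Psi|\le L^\varepsilon\lambda^{1/2}\le L^\varepsilon\lambda\delta$$
at some point $(y,u)$ of the support. Discard the pairs with no such point.

At such a point put $z=h/(\delta Ly)$, so that $\|z\|\ll1$. The $u$-derivative gives $\operatorname{Tr}z\ll L^\varepsilon\delta$. The $y$-derivatives give
$$2\pi L\beta=-\lambda uz/y+O(L^\varepsilon\lambda\delta).$$
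Multiplying by $h/(LP)=yz/\lambda$, we obtain
$$2\pi h\beta/P=-uz^2+O(L^\varepsilon\delta).$$
So $h\beta/P$ lies within $O(L^\varepsilon\delta)$ of the set $\{\pm z^2:z\in V,\ \operatorname{Tr}z=0,\ \|z\|\ll1\}$.

This set consists of two Lipschitz images of a bounded subset of a hyperplane. It is therefore covered by $O(\delta^{1-n})$ balls of radius $\delta$. As $P\delta\ge1$, there are $\ll L^\varepsilon\delta P^n$ possible values of $h\beta\in(\mathfrak c\mathfrak d)^{-1}$. By Lemma 6(3), the number of remaining pairs is
$$\ll L^\varepsilon\delta P^n.\tag{9}$$

Split the pairs into $O(\log2L)$ dyadic ranges $\Pi_h\asymp\eta\lambda^n$. By (7), (8) and (9), each range contributes
$$\ll L^\varepsilon(\eta\lambda^n)^{-1/2}P^n\min(\eta^2,\delta)\le L^\varepsilon\lambda^{-n/2}P^n\delta^{3/4}=L^\varepsilon T^{n/2}\delta^{(6n+3)/4}=L^\varepsilon.$$
Inserting this in (6) proves the proposition. ∎

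## 7. Proof of Theorem 3

In both cases $\theta\le1/4$. Let $x$ be large and $L=x^{1/n}$. Fix $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,4]$, with Mellin transform $\tilde\psi$. Put
$$D(t)=\sum_ma_m\psi(m/x)m^{it}-\rho\,x^{1+it}\tilde\psi(1+it).$$
Trivially $D(t)\ll x$.

Let $T_0=x^{\theta-\varepsilon}$. Mollifying at scale $1/T_0$ gives smooth functions $\chi_-\le1_{(0,\log2]}\le\chi_+$, supported in $[-\log2,\log4]$, such that
$$\int(\chi_+-\chi_-)\ll1/T_0,\qquad\hat\chi_\pm(t)\ll_j(1+|t|)^{-1}(1+|t|/T_0)^{-j}\quad\text{for all }j.$$
Fourier inversion in $\sum a_m\chi_\pm(\log(m/x))$ yields
$$E(2x)-E(x)\ll x^{1-\theta+\varepsilon}+\int_{|t|\le x^\theta}\frac{|D(t)|}{1+|t|}\,dt.\tag{10}$$
It suffices to bound this integral by $x^{1-\theta+\varepsilon}$, and then sum over dyadic intervals.

For $|t|\le L^{3/2}$, Mellin inversion and (1) give
$$D(t)=\frac1{2\pi i}\int_{(-\varepsilon)}Z(s-it)\tilde\psi(s)x^s\,ds\ll(1+|t|)^{n/2+n\varepsilon}\ll x^{3/4+2\varepsilon},$$
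which is acceptable.

Now let $L^{3/2}\le|t|\le x^\theta$. The second term of $D(t)$ is then $O(1)$. We express the first term through sums of the form $S(t)$.

For $C\in\mathcal C$ choose $\mathfrak c\in C^{-1}$ containing $\mathcal O$. The integral ideals in $C$ are the ideals $\alpha\mathfrak c^{-1}$, with $0\ne\alpha\in\mathfrak c$ taken modulo units. By Dirichlet's unit theorem there is $0\le g_1\in C_c^\infty(V^\times)$ such that $\sum_{u\in\mathcal O^\times}g_1(uy)>0$ whenever $Ny/N\mathfrak c\in\operatorname{supp}\psi$. With
$$g(y)=\psi(Ny/N\mathfrak c)\,\frac{g_1(y)}{\sum_ug_1(uy)},$$
the class $C$ contributes exactly $(N\mathfrak c)^{-it}S(t)$.

*Case 1.* Write $|t|=L^\tau$, so that $3/2\le\tau\le n\theta<k$.

If $\tau\le k-1$, apply Proposition 7 with $j=\lceil\tau\rceil+1$ in place of $k$. Then $3\le j\le k$ and $j/2\le\tau\le j-1$, so the term $L^{-1}$ dominates. Hence
$$S(t)\ll x^{1-1/(j(j-1))+\varepsilon}\le x^{1-\theta+\varepsilon}.$$

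If $\tau>k-1$, apply Proposition 7 with $k$ itself. The first term dominates, and
$$S(t)\ll x^{1-(k-n\theta)/(k(k-1))+\varepsilon}\le x^{1-\theta+\varepsilon},$$
because $\theta\le k/(n+k(k-1))$.

*Case 2.* Here $n\theta<3$, so Proposition 8 applies. By Cauchy–Schwarz, each dyadic range of $t$ contributes to (10) at most
$$\ll x^{1/2+\theta n^2/(6n+3)+\varepsilon}=x^{1-\theta+\varepsilon}.$$

For the last assertion, take $k=\lceil n^{1/3}\rceil+1$ in case 1. Then $n\le k(k-1)^2$, so $\theta=1/(k(k-1))>(n^{1/3}+3/2)^{-2}$. ∎
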